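\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newenvironment{pf}{\par\noindent{\it Proof:} }{\hfill$\Box$\par\medskip}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\CP{\mathbb{CP}}
\def\I{\mathrm i}
\def\Si{\Sigma}
\def\vph{\varphi}
\def\ga{\gamma}
\def\tr{\operatorname{tr}}
\def\lra{\longrightarrow}

\begin{document}

\title{Non-Isotropic Harmonic Maps of Arbitrarily Large Degree\\
into Complex Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A harmonic map from a closed Riemann surface of genus $g$ to $\CP^n$ is known to be isotropic, i.e.~to arise from a holomorphic curve by differentiation, if $g=0$, if $g=1$ and its degree is nonzero, or if $n=1$ and its degree is at least $g$. We show that no lower bound on the degree has this effect in the remaining cases. For every $g\ge2$, the Riemann surfaces in a dense subset of the moduli space admit harmonic maps to $\CP^2$ of arbitrarily large degree that are not even weakly conformal. The Fermat quartic admits non-isotropic conformal minimal immersions into $\CP^3$ of every degree congruent to $2$ modulo $4$. These maps are iterated Gauss transforms. Their degrees are controlled by a monotone sequence of residues, which obstructs ramification.
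\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

Harmonic maps from surfaces to complex projective spaces are among the best understood solutions of a nonlinear variational problem, because many of them come from algebraic curves. Throughout, $\Si$ is a closed connected Riemann surface of genus $g$. We give $\CP^n$ the Fubini--Study metric of holomorphic sectional curvature $4$ and normalize the energy of a map $\vph$ on $\Si$ by
$$E(\vph)=\frac1{2\pi}\int_\Si|d\vph|^2 .$$
The energy of a holomorphic map to $\CP^n$ then equals its degree.

A map $\vph\colon\Si\lra\CP^n$ is a line subbundle $L$ of $\Si\times\C^{n+1}$. If $\vph$ is harmonic, we can apply $\partial$ to the sections of $L$ and project to $L^\perp$. Unless the result is zero, it defines a new harmonic map $\vph_1$, the {\tt Gauss transform} of $\vph$. The same operation with $\bar\partial$ gives a harmonic map $\vph_{-1}$. Iterating, we obtain the {\tt harmonic sequence}
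$$\ldots,\ \vph_{-2},\ \vph_{-1},\ \vph_0=\vph,\ \vph_1,\ \vph_2,\ \ldots$$
This sequence is either finite or infinite in both directions. In the first case, it begins with a holomorphic curve, and $\vph$ is called {\tt isotropic} or superminimal. Isotropic maps are weakly conformal, and their classification is a problem in algebraic geometry \cite{DZ,EW2}.

Topology alone often forces a harmonic map to be isotropic. By the work of Eells and Wood \cite{EW1,EW2}, this is the case if
\begin{enumerate}
\item[(I1)] $g=0$;
\item[(I2)] $g=1$ and $\deg\vph\neq0$;
\item[(I3)] $n=1$ and $|\deg\vph|\ge g$;
\item[(I4)] $n=2$, $\vph$ is weakly conformal, and $|\deg\vph|>2g-2$.
\end{enumerate}
This leads to a question that goes back to the early 1980s; see \cite{EW2} and the list of problems in \cite{EL}. {\it If $g,n\ge2$, is every harmonic map $\Si\lra\CP^n$ of sufficiently large degree isotropic, or at least weakly conformal?}

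Sufficient conditions for isotropy in higher genus have been given by Jensen and Rigoli \cite{JR}, Dong \cite{Do}, and Liao \cite{Li}; see \cite{Wo,Wu} for Grassmannians. All such results known to us involve more than the degree, for example the energy, the ramification, or orthogonality relations in the harmonic sequence. In this paper, we show that the answer to the question is negative for all $g,n\ge2$. We also show that (I4) has no analogue for any $n\ge3$.

\subsection{Main Theorems}

A map to $\CP^n$ is {\tt full} if its image lies in no hyperplane.

\begin{thm}\label{plane_thm}
Suppose $g\ge2$.
\begin{enumerate}
\item[(a)] There exist a Riemann surface $\Si$ of genus $g$, a constant $C$, and full harmonic maps $\vph_p\colon\Si\lra\CP^2$ with $p\in\Z$, none of which is weakly conformal, such that
$$\deg\vph_p=(2g-2)p\qquad\hbox{and}\qquad E(\vph_p)=(2g-2)p^2+C.$$
\item[(b)] The Riemann surfaces that admit harmonic maps to $\CP^2$ of arbitrarily large degree which are not weakly conformal are dense in the moduli space of genus $g$.
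\end{enumerate}
\end{thm}

\begin{thm}\label{min_thm}
For every $d\equiv2\pmod4$, the Fermat quartic admits a full non-isotropic conformal minimal immersion into $\CP^3$ of degree $d$. If $g=3$ or $g\ge5$, some Riemann surface of genus $g$ admits non-isotropic weakly conformal harmonic maps to $\CP^3$ of arbitrarily large degree. For odd $g$, these maps can be taken to be immersions.
\end{thm}

In each case, the maps belong to a single harmonic sequence. A Gauss transform raises the degree by $2g-2$ minus a number of ramification points. Thus, the difficulty is to bound the ramification at infinitely many steps, for a map that is not known explicitly. Ramification can cancel the gain entirely, as it does when $n=1$.

If $\vph$ is not isotropic, its {\tt return index} is the smallest $s\ge1$ such that the lines $\vph_0(x)$ and $\vph_s(x)$ fail to be orthogonal for some $x\in\Si$. It satisfies $2\le s\le n+1$, and $s\ge3$ if and only if $\vph$ is weakly conformal. The number $s-1$ is often called the isotropy order. Let $P$ be the orthogonal projection onto $L$ and $A=(\partial P)P$. In a suitable gauge, the usual family of flat connections associated with $\vph$ is
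\begin{equation}\label{conn_e}
\nabla^t=d+(t^{-1}-1)A+(1-t)A^*,\qquad t\in\C^*.
\end{equation}
The next theorem shows that the growth of the degree is not a special feature of our examples.

\begin{thm}\label{growth_thm}
If $\vph\colon\Si\lra\CP^n$ is a non-isotropic harmonic map with return index $s$, exactly one of the following holds:
\begin{enumerate}
\item[(a)] for all $p\in\Z$ and $x\in\Si$, the lines $\vph_p(x)$ and $\vph_{p+s}(x)$ are not orthogonal, and $\deg\vph_{p+s}=\deg\vph_p$;
\item[(b)] there exist $\epsilon\in\{\pm1\}$ and a constant $C$ such that
$$p/s-C\ \le\ \epsilon\deg\vph_{\epsilon p}\ \le\ (2g-2)p+C\qquad\forall\,p\ge0.$$
\end{enumerate}
If $s\le n$ and $\nabla^t$ is irreducible for some $t\in\C^*$, then (b) holds.
\end{thm}

The ramification points of all $\vph_p$ lie among the zeros of one holomorphic differential. In Section~\ref{res_sec}, we attach to each zero a sequence of residues whose successive differences are nonnegative integers. Too much ramification forces a residue to vanish. This gives the dichotomy of Theorem~\ref{growth_thm}. In the presence of enough symmetry, the residues can be computed modulo $\Z$ from the degree alone. In Section~\ref{ex_sec}, we construct two harmonic maps for which they are not integers, so that no ramification ever occurs. This yields Theorems~\ref{plane_thm}(a) and~\ref{min_thm}. Theorem~\ref{plane_thm}(b) is proved in Section~\ref{dense_sec}.

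\subsection{Some Geometric Implications}

The two bounds below are of the kind obtained in \cite{EW2,Wo,JR,Do}, and we claim no novelty for them. Their short proofs are recalled at the end of Subsection~\ref{not_subs}.

\begin{prp}\label{known_prp}
Suppose $g\ge2$ and $\vph\colon\Si\lra\CP^n$ is a non-isotropic harmonic map of degree $d$. Then $E(\vph)>d^2/(2g-2)$. If its return index is $n+1$, then $|d|\le n(g-1)$.
\end{prp}

By Theorem~\ref{plane_thm}(a), the first bound is sharp up to an additive constant in every genus $g\ge2$. The second bound applies to all non-isotropic maps if $n=1$ and to the weakly conformal ones if $n=2$. Since linear subspaces of $\CP^n$ are totally geodesic, we obtain the following statement.

\begin{crl}
If $g\ge2$, the degrees of non-isotropic harmonic maps from genus $g$ surfaces to $\CP^n$ are bounded if and only if $n=1$. If $g=3$ or $g\ge5$, the degrees of the weakly conformal ones are bounded if and only if $n\le2$.
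\end{crl}

We do not determine whether the second statement holds for $g=2,4$, or whether the dense set in Theorem~\ref{plane_thm}(b) is the entire moduli space.

\section{Preliminaries}

\subsection{Notation: Harmonic Sequences}\label{not_subs}

The material of this subsection is standard; see \cite{EW2,BuW,Wo,BoW}. Let $L_p$ be the line subbundle corresponding to $\vph_p$ and $P_p$ the orthogonal projection onto it. The trivial connection induces a unitary connection $D$ on $L_p$, and thus a holomorphic structure. In a local coordinate $z$, we put $B_p=(\partial_zP_p)P_p$. This endomorphism maps $L_p$ to $L_{p+1}$ and vanishes on $L_p^\perp$. The basic properties of the harmonic sequence are
\begin{equation}\label{str_e}
P_pP_{p+1}=0,\qquad \partial_zP_p=B_p-B_{p-1},\qquad D_{\bar z}B_p=0.
\end{equation}
In particular, $B_p\,dz$ is a holomorphic section of $L_p^*\otimes L_{p+1}\otimes K_\Si$. We denote its order of vanishing at $x$ by $r_p(x)$ and put
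$$\ga_p=\tr(B_p^*B_p),\qquad E_p=\frac{\I}{2\pi}\int_\Si\ga_p\,dz\wedge d\bar z,\qquad d_p=\deg\vph_p=-\deg L_p.$$
Then
\begin{equation}\label{deg_e}
E(\vph_p)=E_p+E_{p-1},\qquad d_p=E_p-E_{p-1},\qquad
d_{p+1}-d_p=2g-2-\sum_{x\in\Si}r_p(x).
\end{equation}
At the ends of a finite sequence, the missing $B_p$ are taken to be zero, and the last identity applies only if $\vph_{p+1}$ is defined. It follows that the energy of a nonconstant isotropic map is a positive integer. The sequence of a full isotropic map has $n+1$ members, and the first of them is a full holomorphic curve. Complex conjugation in $\CP^n$ reverses harmonic sequences and changes the signs of the degrees.

Suppose now that $\vph$ is not isotropic. Away from the zeros of the $B_p$ involved, choose a nonvanishing local holomorphic section $f_0$ of $L_0$ and define $f_p$ by $f_{p+1}=B_pf_p$. By \eqref{str_e},
\begin{equation}\label{frame_e}
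\partial_zf_p=f_{p+1}+a_pf_p,\qquad \partial_{\bar z}f_p=-\ga_{p-1}f_{p-1},
\qquad\hbox{where}\quad a_p=\partial_z\log|f_p|^2,
\end{equation}
and $\ga_p=|f_{p+1}|^2/|f_p|^2$. For $p>q$, let
$$u_{p,q}=\langle f_p,f_q\rangle/|f_q|^2=\tr(B_{p-1}\cdots B_q).$$
The second expression shows that $u_{p,q}\,dz^{p-q}$ is a smooth differential defined on all of $\Si$. We have
\begin{equation}\label{CS_e}
|u_{p,q}|^2=\ga_q\cdots\ga_{p-1}\,\tr(P_pP_q)\le\ga_q\cdots\ga_{p-1}.
\end{equation}
Differentiating by means of \eqref{frame_e}, with $u_{p,p}=1$, gives
\begin{align}
\partial_zu_{p,q}&=u_{p+1,q}-u_{p,q-1}+(a_p-a_q)u_{p,q},\label{du_e}\\
\partial_{\bar z}u_{p,q}&=\ga_qu_{p,q+1}-\ga_{p-1}u_{p-1,q}.\label{dbaru_e}
\end{align}

Let $s\ge1$ be the smallest integer such that $u_{p+s,p}\not\equiv0$ for some $p$. By \eqref{str_e}, $s\ge2$. Since $L_0,\ldots,L_{s-1}$ are mutually orthogonal, $s\le n+1$. By \eqref{du_e} and \eqref{dbaru_e},
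$$Q=u_{p+s,p}$$
is independent of $p$ and holomorphic. Thus, $s$ is the return index of every member of the sequence. The Hopf differential of $\vph_p$ is a nonzero constant multiple of $u_{p+1,p-1}\,dz^2$, and so $\vph_p$ is weakly conformal if and only if $s\ge3$.

Let $m(x)$ be the order of vanishing of $Q\,dz^s$ at $x$. We put
$$h_p=\tr(P_pP_{p+s}),\qquad e_p(x)=m(x)-r_p(x)-\ldots-r_{p+s-1}(x).$$
By \eqref{CS_e}, in a coordinate centered at $x$ the function $h_p$ is $|z|^{2e_p(x)}$ times a positive smooth function. Therefore $e_p(x)\ge0$, and $e_p(x)>0$ if and only if $\vph_p(x)$ and $\vph_{p+s}(x)$ are orthogonal. In particular, the $B_p$ can vanish only at the zeros of $Q$. By \eqref{deg_e},
\begin{equation}\label{jump_e}
d_{p+s}-d_p=\sum_{x\in\Si}e_p(x).
\end{equation}

\medskip\noindent
{\it Proof of Proposition~\ref{known_prp}:} Let $\kappa=2g-2$. After conjugating, we can assume that $d=d_0\ge0$. By \eqref{deg_e}, $d_{-j}\ge d-j\kappa$ for all $j\ge0$. If $k=\lfloor d/\kappa\rfloor$, then $E_{-k-1}>0$ gives
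$$E(\vph)>d+2\sum_{j=1}^kd_{-j}\ge(2k+1)d-k(k+1)\kappa
=\frac{d^2+(d-k\kappa)((k+1)\kappa-d)}{\kappa}\ge\frac{d^2}\kappa .$$
If $s=n+1$, the direct sum of $L_{-n},\ldots,L_0$ is trivial. Thus, $0=\sum_{j=0}^nd_{-j}\ge(n+1)(d-n\kappa/2)$. \hfill$\Box$

\subsection{Equivariant Harmonic Maps}

As in Lemaire's work \cite{Le}, we obtain harmonic maps by minimizing under a symmetry constraint. In the next lemma, $G$ is a finite group that acts holomorphically on $\Si$ and isometrically on a closed Riemannian manifold $M$.

\begin{lmm}\label{SU_lmm}
If $\psi\colon\Si\lra M$ is a smooth equivariant map, there exists an equivariant harmonic map $\vph\colon\Si\lra M$ with $E(\vph)\le E(\psi)$. If $M=\CP^n$ and every $G$-orbit in $\Si$ has more than $E(\psi)$ points, then $\vph$ can be chosen homotopic to $\psi$.
\end{lmm}

\begin{pf}
Fix an invariant conformal metric on $\Si$. For $\alpha>1$, let $\psi_\alpha$ minimize $\int(1+|du|^2)^\alpha$ among the equivariant $W^{1,2\alpha}$-maps $u$ homotopic to $\psi$. Averaging variations over $G$ shows that $\psi_\alpha$ is a critical point among all maps. Furthermore, $\limsup_{\alpha\to1}E(\psi_\alpha)\le E(\psi)$.

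By Sacks and Uhlenbeck \cite[Sections 3 and 4]{SU}, the following holds along a sequence $\alpha\to1$. The energy densities converge to a measure $\mu$. The maps converge in $C^1$, locally away from finitely many atoms of $\mu$, to a map that extends to a smooth harmonic map $\vph$ on $\Si$. At each point where the convergence fails, the mass of $\mu$ is at least the energy of some nonconstant harmonic sphere in $M$.

The map $\vph$ is equivariant and $E(\vph)\le E(\psi)$. By (I1), a nonconstant harmonic sphere in $\CP^n$ has energy at least $1$. Since $\mu$ is $G$-invariant and has total mass at most $E(\psi)$, the assumption on the orbits rules out atoms of mass at least $1$. The convergence then holds on all of $\Si$.
\end{pf}

\noindent
{\it Remark:} Our targets embed equivariantly into Euclidean spaces. Thus, a continuous equivariant map can be approximated uniformly by smooth equivariant maps: apply the heat semigroup of an invariant metric and project back to the target. If the map is Lipschitz, the approximations also converge in $W^{1,2}$, and so their areas converge.

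\section{An Obstruction to Ramification}\label{res_sec}

\subsection{The Residues}

Throughout this section, $\vph$ is a non-isotropic harmonic map. Away from the zeros of $Q$, we define smooth $(1,0)$-forms
$$\eta_p=\frac{u_{p+s+1,p}}{Q}\,dz .$$

\begin{lmm}\label{res_lmm}
For every zero $x$ of $Q$ and every $p\in\Z$, the limit
$$c_p(x)=\lim_{\delta\to0}\frac1{2\pi\I}\oint_{|z|=\delta}\eta_p,$$
where $z$ is a coordinate centered at $x$, exists and is independent of $z$. Furthermore,
\begin{enumerate}
\item[(1)] $c_p(x)-c_{p-1}(x)=e_p(x)$;
\item[(2)] $\sum_xc_p(x)=d_{p+1}+\ldots+d_{p+s}$;
\item[(3)] if $r_p(x)+\ldots+r_{p+s}(x)\ge m(x)$, then $c_p(x)=0$.
\end{enumerate}
\end{lmm}

\begin{pf}
By \eqref{dbaru_e}, $\partial_{\bar z}u_{p+s+1,p}=(\ga_p-\ga_{p+s})Q$. Thus,
$$d\eta_p=(\ga_{p+s}-\ga_p)\,dz\wedge d\bar z,$$
and this form extends smoothly over $\Si$. By Stokes' theorem, the limits exist, are independent of the coordinates, and add up to $E_{p+s}-E_p$. Along with \eqref{deg_e}, this gives (2).

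Applying \eqref{du_e} to $u_{p+s,p}=Q$ and using \eqref{CS_e}, we find that
$$\eta_p-\eta_{p-1}=\partial\log\frac{|Q|^2}{\ga_p\cdots\ga_{p+s-1}}=\partial\log h_p .$$
Near $x$, the right-hand side is $e_p(x)\,dz/z$ plus a smooth form. This gives (1). Under the assumption in (3), the form $\eta_p$ is bounded near $x$ by \eqref{CS_e}, and so $c_p(x)=0$.
\end{pf}

\begin{crl}\label{int_crl}
If $e_p(x)>0$, then either $e_q(x)>0$ for all $q\ge p$ or $e_q(x)>0$ for all $q\le p$.
\end{crl}

\begin{pf}
Otherwise $e_q(x)=e_{q'}(x)=0$ for some $q<p<q'$. By (3) of Lemma~\ref{res_lmm}, $c_q(x)=c_{q'}(x)=0$. By (1), $c_{q'}(x)-c_q(x)\ge e_p(x)>0$, which is a contradiction.
\end{pf}

\begin{crl}\label{sym_crl}
Suppose $g\ge2$ and $\vph$ is equivariant for a group $G$ that acts holomorphically on $\Si$ and through $\mathrm{PU}(n+1)$ on $\CP^n$. Assume that the zeros of $Q$ are simple and form a single $G$-orbit, and that
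\begin{equation}\label{cong_e}
d_0+(s+1)(g-1)\not\equiv0\pmod{2g-2}.
\end{equation}
Then none of the $B_p$ has a zero, $d_p=d_0+(2g-2)p$, and $E(\vph_p)-d_p^2/(2g-2)$ is independent of $p$.
\end{crl}

\begin{pf}
There are $\nu=s(2g-2)$ zeros. All maps $\vph_p$ are equivariant, and so $r_p(x)$ and $c_p=c_p(x)$ do not depend on the zero $x$. By \eqref{deg_e}, $d_p\equiv d_0+(2g-2)p$ modulo $\nu$. By (2) of Lemma~\ref{res_lmm},
$$\nu c_0=d_1+\ldots+d_s\equiv s\big(d_0+(s+1)(g-1)\big)\pmod\nu .$$
Thus, $c_0\notin\Z$ by \eqref{cong_e}. By (1), none of the $c_p$ is an integer, and so none is zero. Since $m(x)=1$, (3) implies that $r_p(x)=0$ for all $p$. The remaining claims follow from \eqref{deg_e}, since
$$E(\vph_{p+1})-E(\vph_p)=d_{p+1}+d_p=(d_{p+1}^2-d_p^2)/(2g-2).$$
\end{pf}

\subsection{Proof of Theorem~\ref{growth_thm}}

If $e_p(x)=0$ for all $p$ and $x$, then (a) holds by \eqref{jump_e}. Otherwise, Corollary~\ref{int_crl} and \eqref{jump_e} give $d_{q+s}\ge d_q+1$, either for all sufficiently positive $q$ or for all sufficiently negative $q$. Since $d_{q+1}\le d_q+2g-2$ for all $q$, this implies (b). The two cases are clearly exclusive.

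It remains to show that (a) and $s\le n$ imply that every $\nabla^t$ is reducible. We construct a formal Killing field, a device familiar from the theory of harmonic tori \cite{BFPP}. Condition (a) is what makes it smooth across the zeros of $Q$. This part of the theorem is not used in Sections~\ref{ex_sec} and~\ref{dense_sec}.

\medskip\noindent
(1) Consider matrices $M=(M_{qp})_{q,p\in\Z}$, where $M_{qp}=P_qM_{qp}P_p$ is a smooth endomorphism of $\Si\times\C^{n+1}$, such that $M_{qp}=0$ whenever $q-p$ is sufficiently large. Every entry of a product of two such matrices is a finite sum, and so they form an algebra. Its unit has diagonal entries $P_p$. Define $U$ by
$$U_{qp}=P_qP_p\quad\hbox{if } q<p,\qquad U_{qp}=0\quad\hbox{if }q\ge p.$$
Then $U_{qp}=0$ for $q>p-s$. By (a), each $U_{p-s,p}\colon L_p\lra L_{p-s}$ is an isomorphism over all of $\Si$. Inverting this leading diagonal and summing a geometric series, we see that $U$ is invertible in the algebra and that $(U^{-1})_{qp}=0$ for $q>p+s$. The matrix $1+U$ is also invertible.

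Let $\mathbf B$ and $\mathbf B^*$ be the matrices whose only nonzero entries are $\mathbf B_{p+1,p}=B_p$ and $\mathbf B^*_{p,p+1}=B_p^*$. We call $M$ parallel if
\begin{equation}\label{par_e}
D_zM+[\mathbf B,M]=0,\qquad D_{\bar z}M-[\mathbf B^*,M]=0 .
\end{equation}
The left-hand sides are derivations, and so parallel matrices are closed under products and inverses. By \eqref{str_e},
$$D_z(P_qP_p)=P_qB_p-B_{q-1}P_p,\qquad D_{\bar z}(P_qP_p)=B_q^*P_p-P_qB_{p-1}^*.$$
The first expression vanishes for $q=p$ and the second for $q=p-1$. It follows that $U$ is parallel.

\medskip\noindent
(2) For every matrix $M$, the finite sum
$$\Xi(M)=\sum_{p\le0<q}M_{qp}$$
is a smooth endomorphism of $\Si\times\C^{n+1}$. If $M$ is parallel, \eqref{str_e} and \eqref{par_e} give
\begin{align*}
\partial_zM_{qp}&=(B_qM_{qp}-B_{q-1}M_{q-1,p})+(M_{q,p+1}B_p-M_{qp}B_{p-1}),\\
\partial_{\bar z}M_{qp}&=(B_q^*M_{q+1,p}-B_{q-1}^*M_{qp})+(M_{qp}B_p^*-M_{q,p-1}B_{p-1}^*).
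\end{align*}
The sums of these expressions telescope:
$$\partial_z\Xi(M)=-B_0\sum_{p\le0}M_{0p}+\sum_{q\ge1}M_{q1}B_0,\qquad
\partial_{\bar z}\Xi(M)=-B_0^*\sum_{p\le0}M_{1p}+\sum_{q\ge1}M_{q0}B_0^*.$$
On the other hand, by the definition of $U$, every matrix $M'$ satisfies
\begin{equation}\label{corner_e}
\begin{aligned}
P_0\,\Xi(M')&=\sum_{p\le0}(UM')_{0p},&\qquad \Xi(M')P_1&=\sum_{q\ge1}(M'U)_{q1},\\
P_1\,\Xi(M')&=\sum_{p\le0}\big((1+U)M'\big)_{1p},&\qquad \Xi(M')P_0&=\sum_{q\ge1}\big(M'(1+U)\big)_{q0}.
\end{aligned}
\end{equation}
Thus, if $M$ is parallel and commutes with $U$,
$$\partial_z\Xi(M)=-\big[B_0,\Xi(U^{-1}M)\big],\qquad
\partial_{\bar z}\Xi(M)=-\big[B_0^*,\Xi((1+U)^{-1}M)\big].$$
Let $W=1+U^{-1}$ and $\Xi_k=\Xi(W^k)$. Since $U^{-1}=W-1$ and $(1+U)^{-1}=1-W^{-1}$, we obtain
\begin{equation}\label{rec_e}
\partial\Xi_k+[A,\Xi_{k+1}-\Xi_k]=0,\qquad
\bar\partial\Xi_k+[A^*,\Xi_k-\Xi_{k-1}]=0\qquad\forall\,k\in\Z.
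\end{equation}
For $k\le0$, the matrix $W^k$ has no entries with $q>p$, and so $\Xi_k=0$. The image of $\Xi_1=\Xi(U^{-1})$ lies in $L_1\oplus\ldots\oplus L_s$, while $P_0\Xi_1=P_0$ by \eqref{corner_e}. Since $s\le n$, the trace-free part of $\Xi_1$ is nonzero.

\medskip\noindent
(3) Suppose $\nabla^{t_0}$ is irreducible. For $\lambda\in\R$ and $t=\lambda t_0$, define an operator from the trace-free $W^{1,2}$-endomorphisms to $L^2$ by
$$\mathcal D_\lambda\xi=\big(t\,\partial\xi+(1-t)[A,\xi],\ \bar\partial\xi+(1-t)[A^*,\xi]\big).$$
Since $\bar\partial$ is elliptic, $\mathcal D_\lambda$ has closed image and finite-dimensional kernel. Thus, $\mathcal D_\lambda^*\mathcal D_\lambda$ is a Fredholm operator of index zero on $W^{1,2}$. It is polynomial in $\lambda$, and it is invertible at $\lambda=1$ by Schur's lemma. By the analytic Fredholm theorem, its inverse is meromorphic on a complex neighborhood of $[0,1]$. Hence there exist $C$ and $\ell\in\Z^+$ such that
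$$\|\xi\|\le C\lambda^{-\ell}\|\mathcal D_\lambda\xi\|$$
for all $\xi$ and all small $\lambda>0$. Take $\xi$ to be the trace-free part of $\sum_{k=1}^{\ell+1}t^k\Xi_k$. Its norm is at least a positive multiple of $\lambda$, while $\|\mathcal D_\lambda\xi\|=O(\lambda^{\ell+2})$ by \eqref{rec_e}. This contradiction completes the proof. \hfill$\Box$

\section{Two Symmetric Constructions}\label{ex_sec}

\subsection{Proof of Theorem~\ref{plane_thm}(a)}

Let $\Si$ be the genus two curve $y^2=x^6+ax^3+1$, with $a\ne\pm2$, and let $\omega=e^{2\pi\I/3}$. The group $G=S_3\times\Z_2$ acts on $\Si$ and on the unit sphere $S^2\subset\C\times\R$ through the generators
\begin{align*}
\rho(x,y)&=(\omega x,y),& \sigma(x,y)&=(1/x,y/x^3),& \iota(x,y)&=(x,-y),\\
\rho(\zeta,h)&=(\omega\zeta,h),& \sigma(\zeta,h)&=(\bar\zeta,h),& \iota(\zeta,h)&=(\zeta,-h).
\end{align*}
The four points of $\Si$ over $x=0,\infty$ form one orbit, with stabilizer $\langle\rho\rangle$. All other stabilizers have order at most two. No element of $G$ acts on $S^2$ as the antipodal map, and so every stabilizer fixes a point of $S^2$. We can thus define an equivariant map to $S^2$ on the set of points with nontrivial stabilizer. It extends over the remaining cells of an invariant triangulation, on which $G$ acts freely, because $S^2$ is simply connected.

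By Lemma~\ref{SU_lmm}, there is an equivariant harmonic map $N\colon\Si\lra S^2$. It is not constant, as $G$ fixes no point of $S^2$. Its degree is zero, as $\iota$ reverses the orientation of $S^2$. A weakly conformal harmonic map to $S^2$ is holomorphic or antiholomorphic. Hence $N$ is not weakly conformal.

The natural map $S^2\lra\R\mathbb P^2\subset\CP^2$ is a totally geodesic isometric immersion. Therefore $\vph=[N]$ is an equivariant harmonic map to $\CP^2$ with $d_0=0$ and $s=2$. The differential $Q\,dz^2$ is $G$-invariant. The holomorphic quadratic differentials on $\Si$ are spanned by $x^jdx^2/y^2$ with $j=0,1,2$, and only the multiples of $x\,dx^2/y^2$ are $\rho$-invariant. Its zeros are simple and are the four points over $x=0,\infty$. The left-hand side of \eqref{cong_e} equals $3$, which is odd.

Corollary~\ref{sym_crl} now gives $d_p=2p$ and $E(\vph_p)=2p^2+E(\vph_0)$. None of the $\vph_p$ is weakly conformal, since $s=2$. If one of them had image in a line, so would all the others, contrary to (I3). This proves the claim for $g=2$. For $g>2$, we compose these maps with a connected unramified covering of $\Si$ of degree $g-1$. \hfill$\Box$

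\subsection{A Test Map on the Fermat Quartic}

In the rest of this section, $\Si$ is the Fermat quartic $z_0^4+z_1^4+z_2^4=0$, which has genus three. Let $(\mathbf e_j)_{j\in\Z_4}$ be the standard basis of $\C^4$. We define unitary operators by
$$X\mathbf e_j=\mathbf e_{j+1},\qquad Z\mathbf e_j=\I^j\mathbf e_j,\qquad Y=e^{\pi\I/4}(XZ)^{-1}.$$
They act irreducibly on $\C^4$. Since $ZX=\I XZ$, we have $(XZ)^j=\I^{j(j-1)/2}X^jZ^j$. It follows that
\begin{equation}\label{heis_e}
X^4=Z^4=Y^4=1,\qquad YZ=\I ZY,\qquad X^jZ^jY^j=e^{\pi\I(2j-j^2)/4}.
\end{equation}
The pair $(Z,Y)$ satisfies the same relations as $(X,Z)$, and these relations determine a pair of unitary operators on $\C^4$ up to unitary equivalence. Thus, there is a unitary $T$ with $TXT^{-1}=Z$ and $TZT^{-1}=Y$. Then $TYT^{-1}=X$, and $T^3$ is a scalar. The images of $X,Z,T$ in $\mathrm{PU}(4)$ generate a group $G=H\rtimes\Z_3$ of order $48$, where $H\cong\Z_4^2$ is generated by $X$ and $Z$.

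We let $X,Z,Y$ act on $\Si$ by multiplying $z_0,z_1,z_2$, respectively, by $\I$, and let $T$ act by $[z_0,z_1,z_2]\mapsto[z_2,z_0,z_1]$. This defines an action of $G$. The quotient $\Si/H$ is the line $w_0+w_1+w_2=0$, where $w_j=z_j^4$. It has three branch points, which $T$ permutes cyclically. Thus, $\Si/G$ is a sphere with three branch points, of orders $3,3,4$. In particular, every $G$-orbit has at least $12$ points.

\begin{lmm}\label{mod_lmm}
Every continuous $G$-equivariant map $\psi\colon\Si\lra\CP^3$ has degree congruent to $2$ modulo $4$.
\end{lmm}

\begin{pf}
We can assume that $\psi$ is smooth. The operators $X$ and $Z$ act on the line bundle $\psi^*\mathcal O(1)$ and preserve the holomorphic structure defined by the pulled-back connection. They therefore act on its two cohomology groups, and on each of them they commute up to a primitive fourth root of unity. Taking determinants shows that both dimensions are divisible by $4$. By the Riemann--Roch theorem, their difference is $\deg\psi-2$.
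\end{pf}

\begin{lmm}\label{test_lmm}
There is a smooth $G$-equivariant map $\psi\colon\Si\lra\CP^3$ with $\deg\psi=\pm2$ and $E(\psi)<12$.
\end{lmm}

\begin{pf}
(1) The real points of $\Si/H$ form a circle through the three branch points. Its preimage divides $\Si$ into $32$ triangles, with $48$ edges and $12$ vertices. The group $G$ is transitive on the vertices and simply transitive on the edges. The triangles form two orbits of $16$ each, lying over the two discs bounded by the circle. The stabilizer of a triangle has order three and rotates it. The three vertices of a triangle have stabilizers $\langle X\rangle$, $\langle Z\rangle$, and $\langle Y\rangle$. Their cyclic order agrees with the orientation of $\Si$ for one orbit of triangles and disagrees for the other.

Send one vertex fixed by $X$ to an eigenline of $X$, to be chosen below, and extend this assignment equivariantly to all vertices. The vertices of a triangle are then sent to eigenlines of $X,Z,Y$. Let $\Pi_1,\Pi_2,\Pi_3$ be the projections onto these lines, and let $\I^k$ be the product of the three eigenvalues. The projection onto the $\alpha$-eigenline of $X$ is $\frac14\sum_j\alpha^{-j}X^j$, and similarly for $Z$ and $Y$. The trace of $X^aZ^bY^c$ vanishes unless $a\equiv b\equiv c$ modulo $4$. Thus, $\tr(\Pi_i\Pi_j)=1/4$ for $i\ne j$, so that the three points are at mutual distances $\pi/3$. By \eqref{heis_e},
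$$\tr(\Pi_1\Pi_2\Pi_3)=\frac1{16}\sum_{j=0}^3e^{\pi\I(2(1-k)j-j^2)/4}=\frac18e^{\I\beta},$$
where $\beta=0,\,-\pi/4,\,0,\,3\pi/4$ for $k=0,1,2,3$, respectively. Let $\beta_+$ and $\beta_-$ be the values of $\beta$ on the two orbits of triangles. We choose the initial eigenline so that $\beta_+=-\pi/4$.

\smallskip\noindent
(2) Map the edges equivariantly onto the minimizing geodesics between the images of their endpoints. Given a triangle, lift a generator of its stabilizer to a unitary operator $T'$ with $T'^3=1$. The vertices are sent to the lines through $\xi,T'\xi,T'^2\xi$, for some unit vector $\xi$. We have $\langle T'\xi,\xi\rangle=\frac12e^{\I\vartheta}$ with $3\vartheta\equiv\pm\beta$ modulo $2\pi$. After multiplying $T'$ by a cube root of unity, $|\vartheta|=|\beta|/3\le\pi/4$. The point $o=[\xi+T'\xi+T'^2\xi]$ is fixed by $T'$, and its distance $R$ to each of the three points satisfies
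\begin{equation}\label{rad_e}
\cos^2R=(1+\cos\vartheta)/3 .
\end{equation}
Thus, $R<\pi/4$. The closed ball of radius $R$ about $o$ is therefore convex and contains the images of the three edges. We extend the map over the triangle as the geodesic cone with apex $o$, equivariantly for the stabilizer. Doing this for one triangle in each orbit determines a Lipschitz equivariant map $\psi\colon\Si\lra\CP^3$.

\smallskip\noindent
(3) Parallel transport in the tautological line bundle along a geodesic shorter than $\pi/2$ is a positive multiple of the orthogonal projection between the end lines. Thus, the holonomy around one of our geodesic triangles is $e^{\pm\I\beta}$, with the sign determined by the cyclic order. The holonomy determines the integral of the first Chern form over the triangle modulo $\Z$. This integral is the same for the $16$ triangles of an orbit. Hence
$$\deg\psi\equiv\pm16\cdot\frac{\beta_+-\beta_-}{2\pi}\pmod{16}.$$
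If $\beta_-$ were $-\pi/4$ or $3\pi/4$, the degree would be divisible by $8$, contrary to Lemma~\ref{mod_lmm}. Therefore $\beta_-=0$ and $\deg\psi\equiv\pm2$ modulo $16$.

\smallskip\noindent
(4) We now have $|\vartheta|\le\pi/12$ for all triangles. Since $\cos(\pi/12)>0.96$, \eqref{rad_e} gives $\cos^2R>16/25$, i.e.~$\tan R<3/4$. A normal Jacobi field $J$ along a unit-speed geodesic from $o$, with $J(0)=0$, is the orthogonal sum of $\sin t$ times a parallel field and $\sin2t$ times a parallel field. Thus, for $r\le R$,
$$\int_0^r|J(t)|\,dt\le|J(r)|\int_0^r\frac{\sin2t}{\sin2r}\,dt=\frac{\tan r}2\,|J(r)|.$$
Each triangle has perimeter $\pi$, and so each cone has area at most $\frac\pi2\tan R<\frac{3\pi}8$. The area of $\psi$ is therefore less than $12\pi$. It is at least $\pi|\deg\psi|$ by Wirtinger's inequality. Along with (3), this gives $\deg\psi=\pm2$.

\smallskip\noindent
(5) We pass from area to energy by Morrey's reparametrization argument. By the remark after Lemma~\ref{SU_lmm}, we can assume that $\psi$ is smooth. Let $\mathbf g$ be the sum of the pull-back of the Fubini--Study metric and a small $G$-invariant metric on $\Si$, so that $\mathbf g$ has area less than $12\pi$. Since $|d\psi|_{\mathbf g}^2\le2$, the energy of $\psi$ with respect to $\mathbf g$ is less than $12$. The conformal structure of $\mathbf g$ descends to the sphere $\Si/G$. The identity map of this sphere is isotopic, relative to the three branch points, to a biholomorphism from the original structure to the new one. Lifting the isotopy gives an equivariant biholomorphism $\Si\lra(\Si,\mathbf g)$. Its composition with $\psi$ is the required map.
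\end{pf}

\subsection{Proof of Theorem~\ref{min_thm}}

(1) By Lemmas~\ref{SU_lmm} and~\ref{test_lmm}, there is an equivariant harmonic map $\vph\colon\Si\lra\CP^3$ with $\deg\vph=\pm2$ and $E(\vph)<12$. It is full, since $X$ and $Z$ act irreducibly.

\smallskip\noindent
(2) Suppose $\vph$ is isotropic. For this step, number its harmonic sequence as $\vph_0,\ldots,\vph_3$, with $\vph_0$ holomorphic. A line bundle of degree at most $5$ on a genus three curve has at most three independent sections. Thus, $d_0\ge6$ and, by conjugation, $d_3\le-6$. After conjugating if necessary, we can therefore assume that $\vph=\vph_1$. By \eqref{deg_e}, $E(\vph)=2d_0+d_1$. Since $d_1=\pm2$ and $E(\vph)<12$, it follows that $d_0=6$ and
$$\sum_xr_0(x)=4+d_0-d_1\ge8 .$$
The curve $\vph_0$ is given by the complete linear system of the degree six line bundle $L_0^*$. If $r=r_0(x)\ge1$, the bundle $L_0^*(-(r+1)x)$ of degree $5-r$ has three independent sections. This is possible only if $r=1$ and $L_0^*\cong K_\Si(2x)$. Two distinct points with this property would make $\Si$ hyperelliptic, which a smooth plane quartic is not. Hence $\sum_xr_0(x)\le1$, a contradiction. We conclude that $\vph$ is not isotropic.

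\smallskip\noindent
(3) The differential $Q\,dz^s$ of $\vph$ is $G$-invariant, and $s\in\{2,3,4\}$. The invariant holomorphic $s$-differentials on $\Si$ correspond to the meromorphic ones on $\Si/G$ with a pole of order at most $\lfloor s(1-1/l)\rfloor$ at each branch point of order $l$ and no other poles. These are the sections of a line bundle on the sphere of degree
$$-2s+2\lfloor2s/3\rfloor+\lfloor3s/4\rfloor,$$
which equals $-1,0,-1$ for $s=2,3,4$. Thus, $s=3$, and the differential on $\Si/G$ has three double poles and no zeros. Its pull-back vanishes to order $l-3$ over a branch point of order $l$. Therefore the zeros of $Q$ are simple and form the orbit of $12$ vertices.

\smallskip\noindent
(4) The left-hand side of \eqref{cong_e} is $8\pm2$, which is not divisible by $4$. By Corollary~\ref{sym_crl}, the degrees in the harmonic sequence of $\vph$ are all the integers congruent to $2$ modulo $4$, and no $B_p$ has a zero. Since $s=3$, every member of the sequence is a non-isotropic conformal minimal immersion. It is equivariant and hence full. Finally, every odd genus $g\ge3$ occurs for an unramified covering of $\Si$, and every $g\ge6$ occurs for a double covering with $2g-10$ branch points. Harmonic sequences pull back under holomorphic coverings, and the remaining claims follow. \hfill$\Box$

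\section{Completion of Proof of Theorem~\ref{plane_thm}}\label{dense_sec}

\subsection{Summary and Setup}

As before, a harmonic map $N\colon\Si\lra S^2$ that is not weakly conformal defines a harmonic map $[N]\colon\Si\lra\CP^2$ with $s=2$. No member of its harmonic sequence is weakly conformal. Since conjugation changes the sign of the degree, Theorem~\ref{plane_thm}(b) follows from the next two propositions.

\begin{prp}\label{rigid_prp}
Suppose $N\colon\Si\lra S^2$ is harmonic and not weakly conformal. If the degrees in the harmonic sequence of $[N]$ are bounded, then either $dN$ has rank at most one everywhere or $\Si$ admits a nonconstant holomorphic map to a torus.
\end{prp}

\begin{prp}\label{bif_prp}
If $g\ge2$, every nonempty open subset of the Teichm\"uller space contains a surface $\Si$ that admits no nonconstant holomorphic map to a torus, but admits a harmonic map $N\colon\Si\lra S^2$ that is not weakly conformal and has rank two somewhere.
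\end{prp}

Proposition~\ref{rigid_prp} is related to Heller's theorem \cite{He} that the flat connections of a minimal immersion of genus at least two into $S^3$ generically have non-abelian holonomy. In both cases, the zeros of the Hopf differential prevent a structure present on tori from extending to higher genus.

\subsection{Proof of Proposition~\ref{rigid_prp}}

(1) We take $f_0=N$. Then $f_1=N_z$, $\ga_{-1}=\ga_0=|N_z|^2$, and $Q=-N_z\cdot N_z$. By Theorem~\ref{growth_thm}, $e_p(x)=0$, i.e.~$r_p(x)+r_{p+1}(x)=m(x)$, for all $p$ and $x$. Since $r_{-1}=r_0$, it follows that $r_p(x)=m(x)/2$ for all $p$.

Fix $x$ and let $r=m(x)/2$. There is a coordinate $z$ centered at $x$ such that $Q\,dz^2=dw^2$, where $w=z^{r+1}$. On a punctured neighborhood of $x$, we now compute all quantities of Subsection~\ref{not_subs} with respect to the local coordinate $w$. Then $u_{p+2,p}=1$, and each $\ga_p$ is bounded. Thus, so are the $f_p$ with $p\ge0$ and, by \eqref{CS_e}, all elements of the algebra $\mathcal A$ generated by the functions $u_{p,q}$ with $p>q$.

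We have $a_0=0$. Since $|f_{-1}|^2=1/\ga_{-1}=|f_1|^{-2}$, we also have $a_{-1}=-a_1$. By \eqref{du_e},
$$a_{p+2}-a_p=u_{p+2,p-1}-u_{p+3,p}.$$
Hence $a_p\in\mathcal A$ for all $p$. By \eqref{du_e} again, $\mathcal A$ is closed under $\partial_w$. By \eqref{frame_e}, $\partial_w^kN$ is a combination of $f_0,\ldots,f_k$ with coefficients in $\mathcal A$, and so it is bounded. Since $N$ is real, $\partial_{\bar w}^kN$ is bounded as well. The equation $N_{w\bar w}=-|N_w|^2N$ and induction on the order now show that all partial derivatives of $N$ in $w$ and $\bar w$ are bounded.

Each of these derivatives is therefore Lipschitz for the cone metric $|dw|^2$ and has a limit at $x$. By Taylor's formula along the rays from $x$, for every $k$ there is a polynomial $T_k$ such that $N=T_k(w,\bar w)+O(|w|^{k+1})$. If $\zeta^{r+1}=1$, the function $N(\zeta z)-N(z)$ thus vanishes to infinite order at $x$. It is real analytic, and so it is zero. Hence $N$ is a function of $w$ near $x$. This function is smooth, because all its derivatives are bounded. It is harmonic and thus real analytic.

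\smallskip\noindent
(2) All zeros of $Q$ have even order. On the universal cover $\widetilde\Si$, we can therefore write $Q\,dz^2=dw^2$ for a holomorphic function $w$. By (1) and the compactness of $\Si$, there exists $\delta>0$ with the following property. For each $y\in\widetilde\Si$, there is a real analytic map $\Phi_y$, defined on the disc of radius $\delta$ about $w(y)$, such that $N=\Phi_y\circ w$ near $y$.

The cone metric $|dw|^2$ on $\widetilde\Si$ is complete. Thus, every polygonal path in $\C$ starting at $w(y)$ has a lift starting at $y$. The maps $\Phi_{y'}$ along this lift continue $\Phi_y$ analytically, on discs of radius $\delta$. By the monodromy theorem, there is a real analytic map $\Phi\colon\C\lra S^2$ with $N=\Phi\circ w$.

\smallskip\noindent
(3) The deck transformations change $w$ by a group $\Gamma$ of maps $w\mapsto\pm w+c$, and $\Phi$ is $\Gamma$-invariant by analyticity. Since $\Phi_w\cdot\Phi_w=-1$, the differential of $\Phi$ never vanishes. It would vanish at the center of any half-turn in $\Gamma$. Hence $\Gamma$ consists of translations. They span $\C$ over $\R$, as otherwise a real linear function of $w$ would be a nonconstant harmonic function on $\Si$. If $\Gamma$ is discrete, $w$ induces a nonconstant holomorphic map to the torus $\C/\Gamma$. If not, the closure of $\Gamma$ contains a line. Then $\Phi$ is constant in the direction of this line, and $dN$ has rank at most one. \hfill$\Box$

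\subsection{Proof of Proposition~\ref{bif_prp}}

We obtain $N$ by bifurcation from harmonic maps into the equator.

\smallskip\noindent
(1) Let $S$ be the underlying oriented surface and fix $\alpha\in H^1(S;\Z)-\{0\}$. The $L^2$-norm $\|\alpha\|$ of the harmonic representative of $\alpha$ is a real analytic function on the Teichm\"uller space. It tends to infinity when a curve on which $\alpha$ is nonzero is pinched, and so it is not constant on any open set. By the Riemann--Hurwitz formula, the genus $g$ surfaces that cover a torus form countably many families, each of complex dimension at most $2g-2<3g-3$. A generic segment in a coordinate ball misses all of them.

Thus, there is a smooth family of metrics $\mathbf g_\tau$ on $S$, with $\tau\in[0,1]$, whose conformal classes lie in the given open set, cover no torus, and satisfy $\|\alpha\|_0<\|\alpha\|_1$. After conformal changes, we can assume that these metrics have the same area form.

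For $k\in\Z^+$, let $\theta_\tau\colon S\lra\R/2\pi\Z$ be the $\mathbf g_\tau$-harmonic map with $[d\theta_\tau]=2\pi k\alpha$ that vanishes at a fixed base point. We put
$$q_\tau(h)=\int_S\big(|dh|^2-|d\theta_\tau|^2h^2\big).$$
By the semiclassical Weyl law \cite[Chapter 14]{Zw}, the numbers of negative and of nonpositive eigenvalues of $q_\tau$ are both
$$\frac1{4\pi}\int_S|d\theta_\tau|^2+o(k^2)=\pi k^2\|\alpha\|_\tau^2+o(k^2)\qquad\hbox{as }k\to\infty .$$
We fix $k$ so large that
\begin{equation}\label{ind_e}
\operatorname{index}q_1>\operatorname{index}q_0+\operatorname{nullity}q_0 .
\end{equation}

\noindent
(2) The maps to $S^2\subset\C\times\R$ that are close to $(e^{\I\theta_\tau},0)$ have the form
$$N=\big(e^{\I(\theta_\tau+v)}\cos h,\ \sin h\big),$$
where $v$ and $h$ are small functions, which we take in $C^{2,1/2}(S)$. The Dirichlet integral of such a map is
$$\mathcal E_\tau(v,h)=\int_S\big(|dh|^2+\cos^2\!h\,|d\theta_\tau+dv|^2\big).$$
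This functional is even in $h$. It has a critical point at the origin, with quadratic part $\int|dv|^2+q_\tau(h)$. The tangent space of the $\mathrm{SO}(3)$-orbit of the origin consists of the pairs with $v$ constant and
$$h\in\mathcal K_\tau=\operatorname{Span}(\cos\theta_\tau,\sin\theta_\tau)\subset\ker q_\tau .$$
Let $\mathcal S_\tau$ be its $L^2$-orthogonal complement. The nearby orbits are still transverse to $\mathcal S_\tau$. Thus, every small critical point of $\mathcal E_\tau|_{\mathcal S_\tau}$ is a harmonic map. It is not weakly conformal, since it is $C^1$-close to $(e^{\I\theta_\tau},0)$.

Suppose such a map has rank at most one everywhere. By Sampson's theorem \cite{Sa}, its image lies in a geodesic, and so $\tan h=a\cos(\theta_\tau+v)+b\sin(\theta_\tau+v)$ for some small $a,b\in\R$. Since $v$ is small and $h\perp\mathcal K_\tau$, it follows that $a=b=0$. Then $v$ is harmonic with mean zero, and so $v=0$. Every small nonzero critical point therefore has the required properties.

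We assume from now on that there is no such point. In other words, the origin is the only critical point of $\mathcal E_\tau|_{\mathcal S_\tau}$ in a ball whose radius is independent of $\tau$.

\smallskip\noindent
(3) Let $V$ be the span of sufficiently many of the first eigenfunctions of the Laplacian of $\mathbf g_0$, so that every $q_\tau$ is positive definite on $V^\perp$. Then $\mathcal K_\tau\cap V^\perp=\{0\}$, and the spaces $V_\tau=V\cap\mathcal K_\tau^\perp$ form a vector bundle over $[0,1]$. The orthogonal complement of $V_\tau$ in $\mathcal K_\tau^\perp$ is $(V^\perp+\mathcal K_\tau)\cap\mathcal K_\tau^\perp$. Since $\mathcal K_\tau\subset\ker q_\tau$, the form $q_\tau$ is positive definite on this space. Thus, the Hessian of $\mathcal E_\tau$ is positive definite on the orthogonal complement of $\{0\}\times V_\tau$ in $\mathcal S_\tau$.

By Schauder theory and the Implicit Function Theorem, the component of the Euler--Lagrange equation along this complement has a unique small solution for each small element of $V_\tau$. Substituting it into $\mathcal E_\tau$ gives a family of smooth functions $\mathcal R_\tau$, defined near $0\in V_\tau$ and continuous in $\tau$ in the $C^2$-topology. By uniqueness, $\mathcal R_\tau$ is even. Its critical points correspond to those of $\mathcal E_\tau|_{\mathcal S_\tau}$, and so the origin is isolated among them, uniformly in $\tau$. The Hessian of $\mathcal R_\tau$ at the origin has the same index as $q_\tau$, and its nullity is that of $q_\tau$ minus two.

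\smallskip\noindent
(4) We use three standard properties of the critical groups $C_j$, with real coefficients, of an isolated critical point of a smooth function on a finite-dimensional space; see \cite{GM} and \cite[Chapter 8]{MW}.
\begin{enumerate}
\item[(C1)] They are constant in a family for which the critical point is uniformly isolated.
\item[(C2)] The group $C_j$ vanishes unless $\hbox{index}\le j\le\hbox{index}+\hbox{nullity}$.
\item[(C3)] The sum $\sum_j(-1)^j\dim C_j$ is the local Brouwer degree of the gradient.
\end{enumerate}
By (C1), (C2), and \eqref{ind_e}, all critical groups of $\mathcal R_\tau$ at the origin vanish. On the other hand, the gradient of $\mathcal R_\tau$ is an odd map, and so its local degree is odd by Borsuk's theorem. This contradicts (C3) and completes the proof. \hfill$\Box$

\end{document}
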